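\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\TFNP}{\mathsf{TFNP}}
\newcommand{\Ver}{\mathsf{Verifiable}}
\DeclareMathOperator{\lev}{lev}

\title{The Heyting Algebra of Search Problems Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

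\begin{abstract}
Ben-David and Ebtehaj proved that the complexity classes of verifiable search
problems form a complete Heyting algebra, in which implication is the task of
refuting a reduction. We strengthen their theorem by determining exactly which
algebras occur inside this one.

First, a countable Heyting algebra embeds if and only if its top element is
join-irreducible. If the algebra is also computable, its image can consist of
classes with complete problems. In particular, there is one sequence of search
problems whose refutation tasks satisfy the laws of intuitionistic logic and no
others.

Second, a complete Heyting algebra embeds with all its meets and joins if and
only if it is algebraic, has countably many compact elements, and has a
completely join-irreducible top. All these algebras already occur below every
class other than $\FP$.

Finally, the first-order logic of the classes between a tamely semantic class and
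any strictly larger class is exactly intuitionistic predicate logic. No
complexity assumption is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Refutation tasks obey intuitionistic logic \cite{BE26}. This paper shows that
they obey nothing stronger, and classifies the algebraic configurations they can
form. Section~\ref{sec:background} recalls the setting, and
Section~\ref{sec:results} states the classification and its consequences.

\subsection{Background: the algebra of complexity classes}\label{sec:background}

A \emph{search problem} is a set of input/output pairs of binary strings. It is
\emph{verifiable} if this set is in $\mathsf{P}$. All our problems are
verifiable, and $\Ver$ is the set of them. Outputs may be very long. A problem is
\emph{impossible} if some input has no valid output. We write $R\le S$ if there
are polynomial-time functions $F,G$ such that $(F(x),y)\in S$ implies
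$(x,G(x,y))\in R$, and we write $\equiv$ for reducibility in both directions.

Up to $\equiv$, problems form a bounded distributive lattice \cite{Pau17,BE26}.
The join $S_0\vee S_1$ asks, on input $\langle x,b\rangle$, for an $S_b$-solution
of $x$. The meet $S_0\wedge S_1$ asks, on input $\langle x_0,x_1\rangle$, for a
pair $\langle y,b\rangle$ with $(x_b,y)\in S_b$. Malformed inputs accept every
output. The least problems are the polynomial-time solvable ones, which form
$\FP$, and the greatest are the impossible ones.

A \emph{class} is an ideal of this lattice: a nonempty set of problems closed
downwards and under $\vee$. The class with complete problem $S$ is
$\dn S=\{R:R\le S\}$. We write $\cH$ for the set of all classes, ordered by
inclusion.

\paragraph{Refutation tasks.}
Let $p_k(n)=n^k+k$. An input to the problem $R\to_k S$ is a pair of machines
$f,g$, claimed to reduce $R$ to $S$. A valid output is a pair $x,y$ exposing the
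claim as false. That is, $f(x)$ exceeds $p_k(|x|+|\langle f\rangle|)$ steps, or
$g(x,y)$ exceeds $p_k(|x|+|y|+|\langle g\rangle|)$ steps, or $(f(x),y)\in S$ while
$(x,g(x,y))\notin R$. These problems get harder as $k$ grows. The main theorem of
Ben-David and Ebtehaj identifies them with a Heyting arrow.

\begin{theorem}[{\cite[Theorem 1.4]{BE26}}]\label{thm:BE}
$\cH$ is a complete Heyting algebra with bottom $\FP$ and top $\Ver$. Meets are
intersections, and the join of a family is the least class containing its union.
The arrow $\sA\to\sB$ consists of those $T$ such that for every $R\in\sA$ there
are $S\in\sB$ and $k$ with $T\le(R\to_k S)$. In particular,
$\dn R\to\dn S=\bigcup_k\dn(R\to_k S)$.
\end{theorem}

As usual, $\neg\sA$ means $\sA\to\FP$. Theorem~\ref{thm:BE} implies that every
intuitionistic law holds for classes. It does not say which other laws hold. This
needs a separate argument, because the ideals of any bounded distributive lattice
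form a complete Heyting algebra, and such an algebra can satisfy many more laws.

\paragraph{Classes between two classes.}
For $\sA\subseteq\sB$, let $\cH[\sA,\sB]$ be the set of classes between $\sA$ and
$\sB$. It is a complete Heyting algebra whose arrow is
$(\mathsf{X}\to\mathsf{Y})\cap\sB$. For example, $\cH[\FP,\TFNP]$ is the algebra
of classes of total problems with polynomially bounded solutions.

\subsection{Our results}\label{sec:results}

\subsubsection{Classification of subalgebras}

A \emph{homomorphism} preserves $0,1,\wedge,\vee,\to$, and an \emph{embedding} is
an injective homomorphism. Either is \emph{complete} if it preserves all meets and
joins. A Heyting algebra is \emph{well-connected} if $0\ne1$ and $a\vee b=1$
forces $a=1$ or $b=1$. It is \emph{computable} if its domain is a decidable set
and its operations are computable.

In a complete lattice, $c$ is \emph{compact} if every family whose join is above
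$c$ has a finite subfamily whose join is above $c$. The lattice is
\emph{algebraic} if each element is a join of compact ones. Its top is
\emph{completely join-irreducible} if every family with join $1$ contains $1$.

\begin{theorem}\label{thm:main}
The complete Heyting algebra $\cH$ has the following properties.
\begin{enumerate}
\item A countable Heyting algebra embeds in $\cH$ if and only if it is
well-connected.
\item Every computable well-connected Heyting algebra has an embedding in $\cH$
whose image consists of classes with complete problems.
\item A complete Heyting algebra has a complete embedding in $\cH$ if and only if
it is algebraic, has countably many compact elements, and has a completely
join-irreducible top.
\item For every class $\sB\ne\FP$, the embeddings in items 1--3 also exist with
$\cH[\FP,\sB]$ in place of $\cH$. For item 2, assume that $\sB$ has a complete
problem.
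\end{enumerate}
\end{theorem}

Item 2 is not a formality, since classes with complete problems are not closed
under the arrow. We prove this too, which shows that the passage from problems to
classes in Theorem~\ref{thm:BE} is unavoidable.

\begin{theorem}\label{thm:nocollapse}
There is a problem $S$ such that $\neg\dn S$ has no complete problem. Hence the
lattice of verifiable problems is not itself a Heyting algebra.
\end{theorem}

\subsubsection{Completeness of intuitionistic logic}

Let $\vdash$ denote intuitionistic provability. We use three standard facts about
its propositional version: it is decidable, it has the disjunction property, and
it is complete for finite rooted Kripke models \cite{CZ97}.

\begin{corollary}\label{cor:complete}
There are problems $S_1,S_2,\dots$ with the following property. Let
$\|\varphi\|\in\cH$ be the value of a propositional formula $\varphi$ when its
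$i$-th variable is read as $\dn S_i$. Then
\[\|\varphi\|\subseteq\|\psi\|\quad\Longleftrightarrow\quad\varphi\vdash\psi.\]
Moreover, every $\|\varphi\|$ has a complete problem $S_\varphi$, and for all
$\varphi,\psi$ we have $(S_\varphi\to_k S_\psi)\equiv S_{\varphi\to\psi}$ once $k$
is large enough.
\end{corollary}

\begin{proof}
The free Heyting algebra on countably many generators is computable and
well-connected, by the first two facts. Apply item 2 of Theorem~\ref{thm:main}.
By Theorem~\ref{thm:BE}, $\dn S_{\varphi\to\psi}$ is the increasing union of the
classes $\dn(S_\varphi\to_k S_\psi)$. One of them contains $S_{\varphi\to\psi}$,
and the union is constant from there on.
\end{proof}

\paragraph{Examples.}
The Kreisel--Putnam rule is not intuitionistically provable. So there are classes
with complete problems for which $\neg\sA\to(\sB\vee\sC)$ is strictly larger than
$(\neg\sA\to\sB)\vee(\neg\sA\to\sC)$. Item 4 gives a dichotomy for total
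problems: either $\TFNP=\FP$, or the free Heyting algebra embeds in
$\cH[\FP,\TFNP]$. The same holds for $\mathsf{PPAD}$, for $\mathsf{PLS}$, and for
any other class.

We can also handle Boolean combinations of inclusions.

\begin{corollary}\label{cor:universal}
It is decidable whether a quantifier-free statement in the symbols
$\subseteq,\cap,\vee,\to,\FP,\Ver$ holds for all classes. If it fails, it fails
for some classes with complete problems.
\end{corollary}

\begin{proof}
Since $\sA\subseteq\sB$ means $(\sA\to\sB)=\Ver$, the statement is a conjunction
of clauses ``if every $\varphi_i$ has value $\Ver$, then so does some $\psi_j$.''
If $\bigwedge_i\varphi_i\vdash\bigvee_j\psi_j$, the clause holds, because $\cH$ is
well-connected by item 1. Otherwise, take a finite Kripke model whose root forces
every $\varphi_i$ and no $\psi_j$. Its upsets form a finite well-connected
algebra in which the clause fails. Item 2 transfers the failure to $\cH$.
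\end{proof}

\subsubsection{The logic between two classes}

Following \cite{BE26}, a class is \emph{tamely semantic} if a machine with a
Halting oracle can list polynomially clocked verifiers for exactly its members.
$\TFNP$ is an example \cite{BE26}. So is every $\dn S$, including $\FP$: list
clocked verifiers together with clocked reductions to $S$, and ask the oracle
whether the reduction has a counterexample.

Let $\cO$ be the algebra of open subsets of the Cantor space $2^{\N}$. In a
complete Heyting algebra, a first-order sentence is evaluated over a nonempty
domain by assigning values to the atomic statements and reading $\forall,\exists$
as meets and joins. We use relational languages without equality.

\begin{theorem}\label{thm:between}
Let $\sA\subsetneq\sB$ be classes, with $\sA$ tamely semantic.
\begin{enumerate}
\item There is $S\in\sB\setminus\sA$ such that $\cO$ has a complete embedding in
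$\cH[\sA,\sA\vee\dn S]$. Every countable Heyting algebra with $0\ne1$ also embeds
there.
\item A first-order sentence has value $\sB$ under every interpretation in
$\cH[\sA,\sB]$ if and only if it is intuitionistically provable.
\end{enumerate}
\end{theorem}

In particular, the first-order logic of $\cH$ is exactly intuitionistic. So is
the logic between $\mathsf{PPAD}$ and $\mathsf{PPA}$, provided that they differ.

\subsection{Our techniques}

\paragraph{Waiting problems.}
We measure lengths and running times on a doubly logarithmic scale, where a
polynomial becomes an additive constant. To a set $\Omega\subseteq\N$ we attach a
problem $W_\Omega$, which asks for a string long enough to get past the current
stretch of $\Omega$. Computing an arrow between such problems requires control of
\emph{every} problem $R$ with $R\wedge W_\Omega\le W_\Gamma$. Using universal
search, Lemma~\ref{lem:criterion} turns this condition into a statement about
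intervals of integers. The rest of the paper rests on that lemma.

\paragraph{Nested blocks.}
For a computable algebra, we divide $\N$ into nested blocks labelled by prime
filters of finite sublattices. Each block has children carrying all extensions of
its label, and this makes the arrow come out right. Between those children we put
spacers that inherit the parent's label, and this makes the join come out right.

\paragraph{Supports.}
For complete embeddings, we split sets $\Omega$ repeatedly by delayed
diagonalization. This assigns a clopen subset of the Cantor space to each problem.
To reach all of $\cH$, we use countably many sets $\Omega$, separated by growing
gaps, and arrange that any problem not bounded by finitely many of them has full
support.

\subsection{Extensions and limitations}

Our problems are built for the purpose, and we make no claim about the
subalgebra generated by familiar classes. The embeddings in item 3 of
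Theorem~\ref{thm:main} are not effective. When $\sA\ne\FP$,
Theorem~\ref{thm:between} gives embeddings only in an initial part of
$\cH[\sA,\sB]$, and we do not know whether item 4 of Theorem~\ref{thm:main}
extends to such lower endpoints. We do not address the question in \cite{BE26} of
whether $\mathsf{FP_{io}}$ contains a prime ideal.

\subsection{Related work}

The closest work is \cite{BE26}, which introduced $\cH$ and proved soundness. It
also observed that two problems with long outputs on different input lengths can
have an easy meet, which is the starting point for our waiting problems. The
lattice structure on search problems goes back to Pauly \cite{Pau17}. We know of
no earlier completeness or Heyting embedding theorem for $\cH$.

Completeness has been studied extensively without resource bounds. Suitable
initial segments of the Medvedev and Muchnik lattices give exactly intuitionistic
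propositional logic \cite{Skv88,ST12,Kuy13}. Ganchev, Shafer, Slaman, Sorbi and
Soskova recently proved the same for the Dyment lattices \cite{GSSSS26}, and Sorbi
studied embeddings of Brouwer algebras in the Medvedev lattice \cite{Sor91}. The
full lattices satisfy the weak law of excluded middle, unlike $\cH$. In
complexity theory, Ambos-Spies embedded countable distributive lattices in the
polynomial-time degrees of languages \cite{Amb85}. Those embeddings do not
involve an implication.

Several of our tools are classical. Universal search is due to Levin
\cite{Lev73}, and delayed diagonalization to Ladner \cite{Lad75}, with a general
form by Sch\"oning \cite{Sch82}. Comparing problems through growth rates recalls
the honest subrecursive degrees \cite{MR72}. Our blocks are a discrete,
large-scale analogue of the dissections of McKinsey and Tarski \cite{MT44}; see
\cite{BGL15} for Heyting subalgebras of topological spaces.
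Lemma~\ref{lem:cantor} is a pointfree version of the familiar presentation of a
space as an open image of a space of paths, and we claim no novelty for it. For
the first-order statement we use a theorem of Kremer \cite{Kre19}.

\subsection{AI statement}

This paper, including its proofs, was written by an AI system. It has not been
refereed.

\section{Waiting problems}

\subsection{Preliminaries: restrictions, levels and schedules}\label{sec:prelim}

\paragraph{Restrictions.}
By the definition of a Heyting arrow, $R\in(\mathsf{X}\to\mathsf{Y})$ if and only
if $R\wedge Q\in\mathsf{Y}$ for all $Q\in\mathsf{X}$. For
$\sA\subseteq\sC\subseteq\sB$, the \emph{restriction}
$\mathsf{X}\mapsto\mathsf{X}\cap\sC$ is a complete homomorphism from
$\cH[\sA,\sB]$ onto $\cH[\sA,\sC]$. This follows from infinite distributivity and
the formula for the arrow.

\begin{lemma}\label{lem:inject}
Let $h\colon\cK\to\cH$ be a homomorphism. Suppose that $T\in\sB$ and that
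$T\notin h(a)$ for all $a\ne1$. Then $a\mapsto h(a)\cap\sB$ is an embedding of
$\cK$ in $\cH[\FP,\sB]$. It is complete if $h$ is.
\end{lemma}

\begin{proof}
Only injectivity needs checking. If $h(a)\cap\sB\subseteq h(b)$, then
$T\in(h(a)\to h(b))=h(a\to b)$. Hence $(a\to b)=1$, that is, $a\le b$.
\end{proof}

\paragraph{Levels.}
Let $N_s=2^{2^s}$ for $s\in\N=\{0,1,\dots\}$. The \emph{level} $\lev(x)$ is the
least $s$ with $|x|\le N_s$. We have $N_{\lev(x)}\le\max(2,|x|^2)$ and
$N_{s+c}=N_s^{2^c}$. For every polynomial $p$ there is a constant $c$ with
$p(N_s)\le N_{s+c}$ for all $s$.

An \emph{interval} is a nonempty finite set $I=[s,t)$ of consecutive natural
numbers. Its \emph{trimming} by $c$ is $I^{-c}=[s+c,t-c)$, which may be empty. A
\emph{run} of $\Omega\subseteq\N$ is a maximal set of consecutive elements of
$\Omega$, and a \emph{gap} is a run of the complement. We write
$\Omega=\Omega_0\sqcup\Omega_1$ if the union is disjoint and every run of $\Omega$
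lies in one of the two parts. We call $\Omega$ \emph{feasible} if membership of
$s$ is decidable in time polynomial in the number $s$.

\paragraph{Schedules.}
We build feasible sets by the usual looking-back method. A process prints numbers
$0=s_0<s_1<\cdots$, and $[s_r,s_{r+1})$ is called \emph{phase $r$}. After printing
$s_r$, the process performs a computation that is guaranteed to halt. It then
prints the least \emph{admissible} number that exceeds every level examined and
the total number of steps used so far. Every number is admissible unless we say
otherwise. When we do impose a condition, it holds for infinitely many $s$ and is
testable within a fixed polynomial in $s$.

The number $s_r$ is then printed within a fixed polynomial in $s_r$ steps. So by
running the process for $\mathrm{poly}(s)$ steps, we can find the phase $r$ of
$s$, the number $s_r$, and everything computed before $s_r$ was printed. We call
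such a process a \emph{schedule}.

\subsection{Reductions to waiting problems}

\begin{definition}
For feasible $\Omega$, the \emph{waiting problem} $W_\Omega$ consists of the
pairs $(x,y)$ for which some $t\notin\Omega$ satisfies $t\ge\lev(x)$ and
$|y|\ge N_t$.
\end{definition}

This problem is verifiable, since only $t\le\log\log|y|$ must be examined. Note
that $W_\emptyset\in\FP$, and that $W_\Omega$ is impossible when $\Omega$ is
cofinite.

For a problem $R$, let $U_R$ be the following universal search. On input $x$, for
$j=1,2,\dots$, it runs each of the first $j$ machines on $(x,s,u)$ for $j$ steps,
for all $s,u\le j$. It halts with the first output that the verifier of $R$
accepts for $x$. Thus, for each machine $M$, there is a polynomial $p$ with the
following property:
\begin{equation}\label{eq:levin}
\begin{gathered}
\text{if $M(x,s,u)$ prints an $R$-solution of $x$ within $t$ steps,}\\
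\text{then $U_R(x)$ halts within $p(|x|+s+u+t)$ steps.}
\end{gathered}
\end{equation}

\begin{definition}
The interval $[s,t)$ is \emph{$R$-hard} if $U_R$ takes more than $N_t$ steps on
some input of length at most $N_s$.
\end{definition}

Hardness of an interval is decidable, and every subinterval of an $R$-hard
interval is $R$-hard.

\begin{lemma}[Interval criterion]\label{lem:criterion}
Let $R$ be a problem and let $\Omega,\Gamma$ be feasible. Then
$R\wedge W_\Omega\le W_\Gamma$ if and only if there is a constant $c$ such that
$I^{-c}\subseteq\Gamma$ for every $R$-hard interval $I\subseteq\Omega$.
\end{lemma}

\begin{proof}
Suppose that $c$ exists. On input $\langle x,w\rangle$, let
$s=\max(\lev(x),\lev(w))$ and make the query $0^{N_{s+c}}$, which has polynomial
length. Given an answer $y$, run $U_R(x)$ for $L=|y|^{2^{c+1}}$ steps. If it
halts, return its output as a solution of $x$. Otherwise, return $0^L$ as a
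solution of $w$.

To check correctness, let $y$ be valid. Then some $u\notin\Gamma$ has $u\ge s+c$
and $N_u\le|y|$, so $N_{u+c+1}\le L$. Let $I=[s,u+c+1)$. Since $u\in I^{-c}$,
either $I$ is not $R$-hard or $I\not\subseteq\Omega$. In the first case $U_R(x)$
halts within $L$ steps. In the second, any $t\in I\setminus\Omega$ shows that
$(w,0^L)\in W_\Omega$.

Conversely, let $(F,G)$ be a reduction. For $|x|\le N_s$ and $u\ge s$, put
$z=\langle x,0^{N_s}\rangle$, and let $M(x,s,u)$ print the first component of
$G(z,0^{N_u})$. This takes time polynomial in $N_u$. There is a constant $d$ such
that always $\lev(F(z))\le s+d$ and $|M(x,s,u)|<N_{u+d}$. By \eqref{eq:levin},
there is a constant $c\ge d$ such that $U_R(x)$ halts within $N_{u+c}$ steps
whenever $M(x,s,u)$ is an $R$-solution of $x$.

Let $I=[s,t)\subseteq\Omega$, and suppose that $u\in I^{-c}\setminus\Gamma$. Take
any $x$ with $|x|\le N_s$. As $u\ge s+d$, the string $0^{N_u}$ is a valid answer
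to $F(z)$. So $M(x,s,u)$ solves either $x$ for $R$ or $0^{N_s}$ for $W_\Omega$.
The latter needs length at least $N_t$, because $[s,t)\subseteq\Omega$, whereas
$|M(x,s,u)|<N_{u+d}\le N_t$. Hence $M(x,s,u)$ solves $x$, and $U_R(x)$ halts
within $N_{u+c}\le N_t$ steps. Therefore $I$ is not $R$-hard.
\end{proof}

\begin{corollary}\label{cor:basic}
The following hold for feasible sets.
\begin{enumerate}
\item[(a)] $R\le W_\Gamma$ if and only if there is $c$ with
$I^{-c}\subseteq\Gamma$ for all $R$-hard $I$.
\item[(b)] $W_\Omega\le W_\Gamma$ if and only if there is $c$ with
$I^{-c}\subseteq\Gamma$ for all intervals $I\subseteq\Omega$. In particular, this
holds when $\Omega\setminus\Gamma$ is finite.
\item[(c)] $R\wedge W_\Omega\notin\FP$ if and only if $\Omega$ contains
arbitrarily long $R$-hard intervals. In particular, $R\notin\FP$ if and only if
there are arbitrarily long $R$-hard intervals.
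\item[(d)] $W_\Omega\wedge W_\Gamma\equiv W_{\Omega\cap\Gamma}$.
\item[(e)] If $\Omega=\Omega_0\sqcup\Omega_1$, then
$W_\Omega\equiv W_{\Omega_0}\vee W_{\Omega_1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\Omega=\N$ in the criterion. For (b), take $R=\emptyset$, for which
every interval is hard. For (c), take $\Gamma=\emptyset$. By (a), the two sides of
(d) have the same problems below them.

In (e), the join reduces to $W_\Omega$ by (b). In the other direction, send $x$ to
$\langle x,b\rangle$, where $b=1$ if $\lev(x)\in\Omega_1$ and $b=0$ otherwise. The
input $x$ has the same valid outputs in $W_\Omega$ and in $W_{\Omega_b}$.
\end{proof}

\subsection{A refutation class with no complete problem}

\begin{proof}[Proof of Theorem~\ref{thm:nocollapse}]
Divide $\N$ into consecutive intervals $\Sigma_{k,j}$ of length $j(k+1)$, for
$k,j\ge1$, ordered by $k+j$ and then by $k$. Inside $\Sigma_{k,j}$, repeat $j$
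times the pattern of $k$ elements of $\Omega$ followed by one non-element. Let
$\Gamma_k=\bigcup_j\Sigma_{k,j}$. All these sets are feasible. The runs of
$\Gamma_k$ have unbounded length, and those of $\Gamma_k\cap\Omega$ have length
$k$. By Corollary~\ref{cor:basic}(b,d), we get $W_{\Gamma_k}\notin\FP$ and
$W_{\Gamma_k}\in\neg\dn W_\Omega$.

Suppose that $R$ is complete for $\neg\dn W_\Omega$. Since
$R\wedge W_\Omega\in\FP$, there is $k$ such that $\Omega$ contains no $R$-hard
interval of length $k$. Every interval of length $2k+1$ in $\Gamma_k$ contains $k$
consecutive elements of $\Omega$, so it is not $R$-hard. Thus
$R\wedge W_{\Gamma_k}\in\FP$. But $W_{\Gamma_k}\le R$, so $W_{\Gamma_k}\in\FP$, a
contradiction. Take $S=W_\Omega$. A Heyting negation of $S$ in the lattice of
problems would be complete for $\neg\dn S$, so none exists.
\end{proof}

\section{Embeddings with complete problems}\label{sec:blocks}

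Fix a computable well-connected Heyting algebra $\cK$ and a problem $T\notin\FP$.
We construct a waiting problem $W_a$ for each $a\in\cK$, and show that
$a\mapsto\dn W_a$ satisfies the hypotheses of Lemma~\ref{lem:inject}.

\subsection{Labelled blocks}

Let $K_r$ be the sublattice generated by $0$, $1$ and the first $r$ elements of
$\cK$. It is finite and can be computed from $r$. A \emph{prime filter} of $K_r$
is a nonempty proper subset that is closed upwards and under meets, and that
contains $a$ or $b$ whenever it contains $a\vee b$. There are at most $|K_r|$ of
them. If $a\not\le b$ in $K_r$, some prime filter contains $a$ and omits $b$.
Well-connectedness says that $\{1\}$ is a prime filter of every $K_r$.

Put $n_r=|K_{r-1}|\ge2$, and define $\ell_0=1$ and $\ell_r=(2n_r+1)\ell_{r-1}$.

\begin{definition}
A \emph{block of rank $r$} is an interval of length $\ell_r$, labelled by a prime
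filter $p$ of $K_r$. If $r\ge1$, it is divided into $2n_r+1$ consecutive blocks of
rank $r-1$, its \emph{children}, with labels
\[p',\ q_1,\ p',\ q_2,\ \dots,\ p',\ q_{n_r},\ p'.\]
Here $p'=p\cap K_{r-1}$, and $q_1,\dots,q_{n_r}$ is a canonically chosen list,
with repetitions, of all prime filters of $K_{r-1}$ that contain $p'$. A
\emph{tile of rank $r$} is a block of rank $r$ with label $\{1\}$ that is not
placed inside a larger block.
\end{definition}

We cover $\N$ by tiles, using a schedule that fills phase $r$ with tiles of rank
$r$. After printing $s_r$, the process finds a $T$-hard interval of the form
$[s_r+j\ell_r,s_r+(j+1)\ell_r)$ with $j\ge0$. One exists by
Corollary~\ref{cor:basic}(c). It also writes out the full labelled structure of a
tile of rank $r+1$. A number is admissible as $s_{r+1}$ if it is congruent to
$s_r$ modulo $\ell_r$.

From now on, ``block'' means one of these tiles or one of their descendants. The
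construction has three properties.
\begin{itemize}
\item There is a $T$-hard tile of every rank.
\item Every $s\ge s_m$ lies in exactly one block of rank $m$.
\item The blocks containing $s$, with their labels, can be found in time
$\mathrm{poly}(s)$.
\end{itemize}

For $a\in K_m$, let $\Omega_a^m$ be the union of the blocks of rank $m$ whose
label contains $a$. This set is feasible.

\begin{lemma}\label{lem:blocks}
Let $a\in K_m$, and let $J$ be a block of rank $r\ge m$ with label $p$.
\begin{enumerate}
\item If $a\in p$, then $J\subseteq\Omega_a^m$. Otherwise, neither the first nor
the last element of $J$ is in $\Omega_a^m$.
\item If $a\notin p$ and $r>m$, then $J^{-\ell_{r-1}}\not\subseteq\Omega_a^m$.
\item If $a\ne1$, every run of $\Omega_a^m$ is a block of rank at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every descendant of $J$ of rank $m$ has a label containing $p\cap K_m$, and the
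first and last have exactly that label. This gives item 1. For item 2, apply item
1 to the third child of $J$. It has label $p\cap K_{r-1}$, and it lies in
$J^{-\ell_{r-1}}$ because there are at least five children.

For item 3, let $J'$ be maximal among the blocks of rank at least $m$ whose label
contains $a$. Such maximal blocks cover $\Omega_a^m$. Since $a\ne1$, the block
$J'$ is not a tile. So it has a parent, whose label omits $a$. The odd-numbered
children of that parent omit $a$ as well. Hence $J'$ is an even-numbered child,
lying between two siblings that omit $a$. By item 1, $J'$ is a run.
\end{proof}

\begin{lemma}
Up to $\equiv$, the problem $W_{\Omega_a^m}$ does not depend on the choice of $m$
with $a\in K_m$.
\end{lemma}

\begin{proof}
If $a=1$, the sets are cofinite. Otherwise, let $m<m'$. By Lemma~\ref{lem:blocks},
$\Omega_a^{m'}\subseteq\Omega_a^m$, and every run of $\Omega_a^m$ either lies in
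$\Omega_a^{m'}$ or is shorter than $\ell_{m'}$. Apply
Corollary~\ref{cor:basic}(b) in both directions.
\end{proof}

We write $W_a$ for any of these equivalent problems.

\subsection{Preservation of the operations}

\begin{lemma}\label{lem:lattice}
We have $W_0\in\FP$, and $W_1$ is impossible. Moreover,
$W_{a\wedge b}\equiv W_a\wedge W_b$ and $W_{a\vee b}\equiv W_a\vee W_b$.
\end{lemma}

\begin{proof}
Choose $m$ with $a,b\in K_m$. The set $\Omega_0^m$ is empty, $\Omega_1^m$ is
cofinite, and $\Omega_{a\wedge b}^m=\Omega_a^m\cap\Omega_b^m$. This proves the
first three claims, and also that $a\mapsto W_a$ is monotone.

It remains to prove $W_{a\vee b}\le W_a\vee W_b$. If $a\vee b=1$, then $a=1$ or
$b=1$ and we are done. Otherwise, each run of $\Omega_{a\vee b}^m$ is a block
whose label contains $a\vee b$, and so contains $a$ or $b$. Let $\Gamma_0$ be the
union of the runs whose label contains $a$, and let $\Gamma_1$ be the union of the
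others. These sets are feasible, since the run containing $s$ is among the blocks
that we can compute from $s$. We have $\Gamma_0\subseteq\Omega_a^m$,
$\Gamma_1\subseteq\Omega_b^m$ and $\Omega_{a\vee b}^m=\Gamma_0\sqcup\Gamma_1$.
Corollary~\ref{cor:basic}(b,e) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:arrow}
$\dn W_a\to\dn W_b=\dn W_{a\to b}$.
\end{lemma}

\begin{proof}
Let $e=(a\to b)$. Lemma~\ref{lem:lattice} gives $W_e\wedge W_a\le W_b$, which is
one inclusion. For the other, let $R$ be any problem with $R\wedge W_a\le W_b$.
Choose $m$ with $a,b,e\in K_m$. The criterion gives $c$ such that
\begin{equation}\label{eq:hyp}
I^{-c}\subseteq\Omega_b^m\quad\text{for every $R$-hard }I\subseteq\Omega_a^m.
\end{equation}
Choose $j\ge m+2$ with $\ell_{j-2}\ge c$.

We claim that every $R$-hard block $J$ of rank $j$ has $e$ in its label $p$.
Suppose not, and let $g$ be the least element of $p\cap K_{j-1}$. Then
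$g\not\le e$, so $g\wedge a\not\le b$. Some prime filter $q$ of $K_{j-1}$
therefore contains $g\wedge a$ and omits $b$. Since $q\supseteq p\cap K_{j-1}$,
the block $J$ has a child $J'$ with label $q$. This child is $R$-hard. By
Lemma~\ref{lem:blocks}, it satisfies $J'\subseteq\Omega_a^m$ and
$(J')^{-c}\not\subseteq\Omega_b^m$. This contradicts \eqref{eq:hyp} and proves the
claim.

Now put $c'=s_j+\ell_j$. Let $I$ be $R$-hard and let $u\in I^{-c'}$. Then
$u\ge s_j$, and the block of rank $j$ containing $u$ lies inside $I$. That block
is $R$-hard, so its label contains $e$, and $u\in\Omega_e^m$. By
Corollary~\ref{cor:basic}(a), $R\le W_e$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:main}, and of its version in item 4]
Let $\sB=\dn T\ne\FP$. For item 2 itself, take $T$ impossible. By the last two
lemmas, $a\mapsto\dn W_a$ is a homomorphism.

Let $a\in K_m$ with $a\ne1$. For every $r>m$ there is a $T$-hard tile $J$ of rank
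$r$, and $J^{-\ell_{r-1}}\not\subseteq\Omega_a^m$ by Lemma~\ref{lem:blocks}. Since
$\ell_r\to\infty$, Corollary~\ref{cor:basic}(a) gives $T\not\le W_a$. By
Lemma~\ref{lem:inject}, the map $a\mapsto\dn(W_a\wedge T)$ embeds $\cK$ in
$\cH[\FP,\sB]$.
\end{proof}

\section{The Cantor space between two classes}

\subsection{Preliminaries: algebraic Heyting algebras}

For a binary string $\sigma$, let $[\sigma]\subseteq2^{\N}$ be the set of its
infinite extensions. In $\cO$, joins are unions and meets are interiors of
intersections. The arrow $U\to V$ is the largest open set whose intersection with
$U$ lies in $V$.

\begin{lemma}\label{lem:cantor}
Let $\cL$ be an algebraic complete Heyting algebra with countably many compact
elements. If $1$ is compact and $0\ne1$, then $\cL$ has a complete embedding in
$\cO$.
\end{lemma}

\begin{proof}
If $c$ is compact and $c\le a_1\vee\dots\vee a_n$, then $c=c_1\vee\dots\vee c_n$
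for some compact $c_i\le a_i$. Indeed, $c=\bigvee_i(c\wedge a_i)$, and each
$c\wedge a_i$ is a directed join of compact elements.

We give each string $\sigma$ a nonzero compact label $d(\sigma)$. The empty string
has label $1$, and always $d(\sigma)=d(\sigma0)\vee d(\sigma1)$. We meet two kinds
of requirements.
\begin{enumerate}
\item[(i)] If $c_0,c_1$ are compact and $d(\sigma)\le c_0\vee c_1$, then for some
$n\ge|\sigma|$ every extension of $\sigma$ of length $n$ has label below $c_0$ or
below $c_1$.
\item[(ii)] If $c\le d(\sigma)$ is compact, then $c$ is a finite join of labels of
extensions of $\sigma$.
\end{enumerate}
There are countably many requirements. We treat one each time we pass from length
$n$ to length $n+1$, choosing the order so that $n\ge|\sigma|$. Let $\tau$ range
over the extensions of $\sigma$ of length $n$; their labels have join
$d(\sigma)$. For (i), decompose $d(\tau)$ as $c_0'\vee c_1'$ with compact
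$c_i'\le c_i$, and use these as the labels of $\tau0$ and $\tau1$. For (ii),
decompose $c$ as $\bigvee_\tau c_\tau$ with compact $c_\tau\le d(\tau)$, and set
$d(\tau0)=d(\tau)$ and $d(\tau1)=c_\tau$. In both cases, replace a zero label by
$d(\tau)$. All other strings pass their label to both children.

Define $\eta(a)=\bigcup\{[\sigma]:d(\sigma)\le a\}$. Then
\begin{equation}\label{eq:cyl}
[\sigma]\subseteq\eta(a)\quad\Longleftrightarrow\quad d(\sigma)\le a.
\end{equation}
For the forward direction, compactness of $[\sigma]$ shows that all sufficiently
long extensions of $\sigma$ have labels below $a$. The labels at any one such
length have join $d(\sigma)$.

By \eqref{eq:cyl}, $\eta$ preserves all meets. It preserves $0$ because labels are
nonzero, directed joins because labels are compact, and binary joins by (i). So it
preserves all joins.

Preservation of meets gives $\eta(a\to b)\subseteq(\eta(a)\to\eta(b))$.
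Conversely, suppose that $[\sigma]\cap\eta(a)\subseteq\eta(b)$. By (ii), each
compact $c\le d(\sigma)\wedge a$ is a join of labels $d(\tau)$ with $\tau$
extending $\sigma$. Each such $[\tau]$ lies in $[\sigma]\cap\eta(a)$, so
$d(\tau)\le b$ by \eqref{eq:cyl}. Hence $d(\sigma)\wedge a\le b$, which gives
$[\sigma]\subseteq\eta(a\to b)$.

Finally, if $\eta(a)\subseteq\eta(b)$, then $\eta(a\to b)=2^{\N}$. Applying
\eqref{eq:cyl} to the empty string gives $a\le b$.
\end{proof}

\paragraph{Countable algebras.}
Let $\cK$ be a countable Heyting algebra with $0\ne1$. Its ideals form an
algebraic complete Heyting algebra $\overline{\cK}$, whose compact elements are
the principal ideals. The map $a\mapsto\dn a$ is an embedding, since
$\dn a\to\dn b=\{c:c\wedge a\le b\}$. So Lemma~\ref{lem:cantor} embeds $\cK$ in
$\cO$. If $\cK$ is well-connected, then $\cK\setminus\{1\}$ is the greatest proper
ideal, and the top of $\overline{\cK}$ is completely join-irreducible.

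\subsection{The splitting argument}

Fix a tamely semantic class $\sA$. We say that $R$ is \emph{active on} a feasible
set $\Omega$ if $R\wedge W_\Omega\notin\sA$. This property is preserved when $R$
or $\Omega$ increases, and when $\Omega$ is changed in finitely many places.

\begin{lemma}[Splitting]\label{lem:split}
\leavevmode
\begin{enumerate}
\item Every $T\notin\sA$ is active on some feasible set whose runs are all finite.
\item Let $\Omega$ be feasible with all runs finite, and let $R_1,\dots,R_n$ be
active on it. Then $\Omega=\Omega_0\sqcup\Omega_1$ for feasible sets
$\Omega_0,\Omega_1$ such that every $R_i$ is active on both.
\end{enumerate}
\end{lemma}

\begin{proof}
Shoenfield's limit lemma \cite{Sho59} says that a function computable from the
Halting problem is the pointwise limit of a computable one. So there is a
computable $v(i,k)$, eventually constant in $k$ for each $i$, whose limits are
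clocked verifiers for exactly the members of $\sA$.

For $e=\langle i,k\rangle$, an \emph{$e$-witness} for a problem $Q$ is any of the
following:
\begin{itemize}
\item a number $k'\ge k$ with $v(i,k')\ne v(i,k)$;
\item the observation that $v(i,k)$ is not a clocked verifier;
\item a pair of strings on which $v(i,k)$ disagrees with $Q$.
\end{itemize}
Then $Q\notin\sA$ if and only if $Q$ has an $e$-witness for every $e$. When a
witness exists, exhaustive search finds it. For $Q=R\wedge W_\Gamma$, the search
examines finitely many levels, and the witness remains valid for any set agreeing
with $\Gamma$ on those levels.

For item 1, we use a schedule and let $\Omega=\N\setminus\{s_0,s_1,\dots\}$. After
printing $s_e$, put $\Gamma=\N\setminus\{s_0,\dots,s_e\}$. Since $W_\Gamma$ is
impossible, $T\wedge W_\Gamma\equiv T\notin\sA$. The process finds an $e$-witness
for $T\wedge W_\Gamma$. The sets $\Omega$ and $\Gamma$ agree below $s_{e+1}$, so
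this is also a witness for $T\wedge W_\Omega$.

For item 2, use a schedule whose admissible numbers are those outside $\Omega$.
Then each run of $\Omega$ lies in a single phase. Let $\Omega_b$ be the part of
$\Omega$ in phases of parity $b$. After printing $s_r$, where $r=2e+b$, put
\[\Gamma=\bigl(\Omega_b\cap[0,s_r)\bigr)\cup\bigl(\Omega\cap[s_r,\infty)\bigr).\]
This differs finitely from $\Omega$, so each $R_i$ is active on it. The process
finds an $e$-witness for each $R_i\wedge W_\Gamma$. As $\Omega_b$ agrees with
$\Gamma$ below $s_{r+1}$, these are witnesses for the problems
$R_i\wedge W_{\Omega_b}$.
\end{proof}

\subsection{Supports}

\begin{lemma}\label{lem:support}
Let $\Omega$ be feasible with all runs finite, and let $T$ be a problem. There are
feasible sets $\Omega_\sigma\subseteq\Omega$, one for each binary string, and
clopen sets $Z(R)\subseteq2^{\N}$, one for each problem, with these properties.
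\begin{enumerate}
\item If $R\le S$, then $Z(R)\subseteq Z(S)$. Also, $Z(R\vee S)=Z(R)\cup Z(S)$.
\item $Z(R)\ne\emptyset$ if and only if $R$ is active on $\Omega$. If $T$ is
active on $\Omega$, then $Z(T)=2^{\N}$.
\item $Z(R\wedge W_{\Omega_\sigma})=Z(R)\cap[\sigma]$, and $\Omega_\sigma=\Omega$
for the empty string $\sigma$.
\item $W_\Omega\equiv\bigvee_{|\sigma|=k}W_{\Omega_\sigma}$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all problems as $R_0=T,R_1,R_2,\dots$. Start with $\Omega$ at the empty
string. Use Lemma~\ref{lem:split} to write
$\Omega_\sigma=\Omega_{\sigma0}\sqcup\Omega_{\sigma1}$, in such a way that each
$R_i$ with $i\le|\sigma|$ that is active on $\Omega_\sigma$ is active on both
parts. The choices need not be uniform in $\sigma$. Item 4 follows from
Corollary~\ref{cor:basic}(e).

Let $Z(R)$ be the set of $\alpha\in2^{\N}$ such that $R$ is active on
$\Omega_\sigma$ for every prefix $\sigma$ of $\alpha$. By
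Corollary~\ref{cor:basic}(e) and distributivity, $R$ is active on $\Omega_\sigma$
exactly when it is active on at least one of the two parts. Therefore
\[R\text{ is active on }\Omega_\sigma\quad\Longleftrightarrow\quad
Z(R)\cap[\sigma]\ne\emptyset.\]
By construction, $Z(R_i)$ is the union of the sets $[\sigma]$ with $|\sigma|=i$
for which $R_i$ is active on $\Omega_\sigma$. So it is clopen, and item 2 holds.

Item 1 follows from the displayed equivalence, since $R\vee S$ is active on a set
exactly when $R$ or $S$ is. For item 3, let $|\tau|\ge|\sigma|$. The set
$\Omega_\sigma\cap\Omega_\tau$ equals $\Omega_\tau$ if $\tau$ extends $\sigma$,
and is empty otherwise. By Corollary~\ref{cor:basic}(d),
$R\wedge W_{\Omega_\sigma}$ is active on $\Omega_\tau$ exactly when $\tau$ extends
$\sigma$ and $R$ is active on $\Omega_\tau$.
\end{proof}

The next lemma converts supports into a homomorphism. We will use it twice.

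\begin{lemma}\label{lem:hom}
Let $\sA\subseteq\sC$ be classes. Suppose that each $R\in\sC$ is assigned a clopen
set $Z(R)$, and that the following hold.
\begin{enumerate}
\item[(S1)] $Z$ is monotone, $Z(R\vee S)=Z(R)\cup Z(S)$, and $Z(R)=\emptyset$ if
and only if $R\in\sA$.
\item[(S2)] For every $R\in\sC$ and $k\in\N$, there are problems $R_\sigma\le R$,
for $|\sigma|=k$, such that $Z(R_\sigma)=Z(R)\cap[\sigma]$ and
$R\in\sA\vee\bigvee_\sigma\dn R_\sigma$.
\end{enumerate}
Then $h(U)=\{R\in\sC:Z(R)\subseteq U\}$ defines a complete homomorphism
$\cO\to\cH[\sA,\sC]$. It is injective if $Z(R)=2^{\N}$ for some $R\in\sC$.
\end{lemma}

\begin{proof}
By (S1), each $h(U)$ is a class, $h(\emptyset)=\sA$, and $h(2^{\N})=\sC$. As
$Z(R)$ is open, it lies in an intersection of open sets exactly when it lies in
the interior of that intersection. So $h$ preserves meets.

For joins, suppose that $Z(R)\subseteq\bigcup_jU_j$. By compactness, there is $k$
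such that each nonempty $Z(R)\cap[\sigma]$ with $|\sigma|=k$ lies in a single
$U_j$. Each $R_\sigma$ then belongs to $\sA$ or to some $h(U_j)$. So
$R\in\bigvee_jh(U_j)$ by (S2). The reverse inclusion is monotonicity.

For arrows, preservation of meets gives $h(U\to V)\subseteq(h(U)\to h(V))$.
Conversely, let $R\in\sC$ belong to $h(U)\to h(V)$, and let $\alpha\in Z(R)\cap U$.
Choose a prefix $\sigma$ of $\alpha$ with $[\sigma]\subseteq U$. Then
$R_\sigma\in h(U)$, so $R_\sigma\equiv R\wedge R_\sigma\in h(V)$. Hence
$\alpha\in V$. We have shown $Z(R)\cap U\subseteq V$, which means
$R\in h(U\to V)$.

If $h(U)\subseteq h(V)$, then $h(U\to V)=\sC$. A problem with full support then
forces $(U\to V)=2^{\N}$, that is, $U\subseteq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
Pick $T\in\sB\setminus\sA$. Take $\Omega$ from item 1 of Lemma~\ref{lem:split},
and take $\Omega_\sigma$ and $Z$ from Lemma~\ref{lem:support}. Let
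$S=T\wedge W_\Omega\in\sB\setminus\sA$ and $\sC=\sA\vee\dn S$.

If $R\in\sC$, then $R\le Q\vee S$ for some $Q\in\sA$. Distributivity gives
$R\le Q\vee(R\wedge W_\Omega)$. So $R\in\sA$ exactly when $R$ is not active on
$\Omega$, which proves (S1). The same inequality proves (S2) with
$R_\sigma=R\wedge W_{\Omega_\sigma}$. Also $Z(S)=Z(T)=2^{\N}$. Item 1 now follows
from Lemma~\ref{lem:hom} and the remark on countable algebras after
Lemma~\ref{lem:cantor}.

In item 2, provable sentences are valid in every complete Heyting algebra. For the
converse, Kremer \cite{Kre19} proved that intuitionistic predicate logic is
complete, with a constant countable domain, for every separable zero-dimensional
metrizable space without isolated points. The Cantor space is such a space. So an
unprovable sentence has a value other than the top under some interpretation in
$\cO$. Transfer this interpretation to $\cH[\sA,\sC]$ by the complete embedding.
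Now evaluate the sentence in $\cH[\sA,\sB]$ with the same atomic values.
Restriction to $\sC$ is a complete homomorphism that fixes those values. Hence the
restriction of the result is not $\sC$, and the result is not $\sB$.
\end{proof}

\section{The complete subalgebras}

Theorem~\ref{thm:between} controls only the problems below one class
$\sA\vee\dn S$. An embedding in $\cH$ must account for every problem. In this
section $\sA=\FP$. By Corollary~\ref{cor:basic}(c), $R$ is now active on $\Omega$
exactly when $\Omega$ contains arbitrarily long $R$-hard intervals.

\subsection{Spaced sets}

\begin{definition}
A feasible set is \emph{spaced} if all its runs are finite and, for every $c$,
only finitely many of its gaps are shorter than $c$.
\end{definition}

\begin{lemma}\label{lem:spaced}
If $\Theta$ is spaced, then $R\le W_\Theta$ if and only if $R$ is not active on
$\N\setminus\Theta$.
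\end{lemma}

\begin{proof}
If $R\le W_\Theta$, then $R\wedge W_{\N\setminus\Theta}\le W_\emptyset$ by
Corollary~\ref{cor:basic}(d).

Conversely, choose $c\ge1$ such that $\N\setminus\Theta$ contains no $R$-hard
interval of length $c$. Choose $s^*$ beyond all gaps shorter than $c$. Suppose
that $I$ is $R$-hard and $u\in I^{-(c+s^*)}\setminus\Theta$. Then $u\ge s^*$, so
the gap of $u$ includes an interval of length $c$ containing $u$. That interval
lies in $I$ and is therefore $R$-hard, a contradiction. So
$I^{-(c+s^*)}\subseteq\Theta$, and Corollary~\ref{cor:basic}(a) applies.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Theta$ be spaced, and suppose that $R\not\le W_\Theta$ and
$T\not\le W_\Theta$. Then there is a spaced set $\Theta'=\Theta\sqcup\Omega$, with
$\Omega$ feasible, such that $R$ is active on $\Omega$ and $T\not\le W_{\Theta'}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spaced}, both $R$ and $T$ are active on $\N\setminus\Theta$. So
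there is a schedule in which phase $r$ contains an $R$-hard interval and a
$T$-hard interval, each of length $3r+1$ and disjoint from $\Theta$.

In even phases, put nothing into $\Omega$. In an odd phase $r$, put $J^{-r}$ into
$\Omega$ for every maximal interval $J$ of $[s_r,s_{r+1})\setminus\Theta$. Thus a
number $s$ in an odd phase $r$ belongs to $\Omega$ exactly when all numbers from
$s-r$ to $s+r$ lie in that phase and outside $\Theta$. Since $r\le s$, this set is
feasible.

Each run of $\Omega$ in phase $r$ is finite, and has on each side $r\ge1$
consecutive numbers outside $\Theta'=\Theta\cup\Omega$. So
$\Theta'=\Theta\sqcup\Omega$, and its runs are finite. A gap of $\Theta'$ is either
a gap of $\Theta$, or is adjacent to a run of $\Omega$ in some phase $r$ and has
length at least $r$. Each phase has finitely many runs, so $\Theta'$ is spaced.

The odd phases supply arbitrarily long $R$-hard intervals in $\Omega$. The even
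phases supply arbitrarily long $T$-hard intervals outside $\Theta'$, so
$T\not\le W_{\Theta'}$ by Lemma~\ref{lem:spaced}.
\end{proof}

\subsection{The classification theorem}

Let $\cO^+$ be $\cO$ with a new greatest element $\top$ added. It is a complete
Heyting algebra. Its arrow satisfies $(x\to y)=\top$ if $x\le y$, and
$(\top\to y)=y$. For open sets $U\not\subseteq V$, the arrow $U\to V$ is the same
as in $\cO$.

\begin{theorem}\label{thm:plus}
For every $T\notin\FP$ there is a complete homomorphism $g\colon\cO^+\to\cH$ such
that $T\notin g(x)$ for all $x\ne\top$.
\end{theorem}

\begin{proof}
List all problems as $R_0,R_1,\dots$. We build spaced sets $\Theta_n$ with
$T\not\le W_{\Theta_n}$, starting from $\Theta_0=\emptyset$. If
$R_n\le W_{\Theta_n}$, let $\Omega^n=\emptyset$. Otherwise, take $\Omega^n$ from
Lemma~\ref{lem:extend}, so that $R_n$ is active on it. In both cases let
$\Theta_{n+1}=\Theta_n\sqcup\Omega^n$. The increasing union
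\[\sM=\bigcup_n\dn W_{\Theta_n}\]
is a class, and $T\notin\sM$.

Apply Lemma~\ref{lem:support} to each $\Omega^n$, with $R_n$ as the distinguished
problem. Call the resulting sets $\Omega^n_\sigma$ and $Z_n(R)$. For $R\in\sM$,
define $Z(R)=\bigcup_nZ_n(R)$.

We check the hypotheses of Lemma~\ref{lem:hom} for $\FP\subseteq\sM$. Let
$R\le W_{\Theta_m}$, with $m\ge1$. For $n\ge m$, the set $\Omega^n$ is disjoint
from $\Theta_m$, so $Z_n(R)=\emptyset$. Hence $Z(R)$ is clopen.
Corollary~\ref{cor:basic}(e) gives
\[R\equiv\bigvee_{n<m}(R\wedge W_{\Omega^n}).\]
Together with Lemma~\ref{lem:support}, this proves (S1). For (S2), put
$R_\sigma=\bigvee_{n<m}(R\wedge W_{\Omega^n_\sigma})$. The problems $R_\sigma$ with
$|\sigma|=k$ have join equivalent to $R$. Since the sets $\Omega^n$ are disjoint,
we have $Z(R\wedge W_{\Omega^n_\sigma})=Z_n(R)\cap[\sigma]$, and so
$Z(R_\sigma)=Z(R)\cap[\sigma]$.

We obtain a complete homomorphism $h\colon\cO\to\cH[\FP,\sM]$. Define $g(U)=h(U)$
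for $U\in\cO$, and $g(\top)=\Ver$. This map preserves all meets and joins, and
$T\notin g(U)$ because $T\notin\sM$.

The only arrows that need checking are $U\to V$ with $U\not\subseteq V$. Let
$\mathsf{X}=(h(U)\to h(V))$, computed in $\cH$. We know that
$\mathsf{X}\cap\sM=h(U\to V)$, so it suffices to show $\mathsf{X}\subseteq\sM$.
Suppose that $R_n\in\mathsf{X}\setminus\sM$. Then $R_n\not\le W_{\Theta_n}$, so
$R_n$ is active on $\Omega^n$ and $Z_n(R_n)=2^{\N}$. The problem
$R_n\wedge W_{\Omega^n}$ therefore has full support. It lies in
$\mathsf{X}\cap\sM=h(U\to V)$. This forces $(U\to V)=2^{\N}$, contradicting
$U\not\subseteq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item 2 and its version below $\sB$ were proved in Section~\ref{sec:blocks}.

We first prove sufficiency in items 1 and 3, below an arbitrary class
$\sB\ne\FP$. Let $\cL$ satisfy the conditions of item 3. Its top is compact and
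differs from $0$, so Lemma~\ref{lem:cantor} gives a complete embedding
$\eta\colon\cL\to\cO$. Define $\eta^+\colon\cL\to\cO^+$ by $\eta^+(1)=\top$ and
$\eta^+(a)=\eta(a)$ for $a\ne1$. This map preserves meets. It preserves joins
because $1$ is completely join-irreducible. It preserves $a\to b$ trivially when
$a\le b$ or $a=1$. In the remaining case, none of $a$, $b$ and $a\to b$ equals
$1$, and $\eta(a)\not\subseteq\eta(b)$, so the arrow is computed as in $\cO$.

Choose $T\in\sB\setminus\FP$, and take $g$ from Theorem~\ref{thm:plus}.
Lemma~\ref{lem:inject}, applied to $g\circ\eta^+$, gives a complete embedding of
$\cL$ in $\cH[\FP,\sB]$. If $\cK$ is countable and well-connected, then
$\overline{\cK}$ satisfies the conditions of item 3. Since $\cK$ embeds in
$\overline{\cK}$, it embeds in $\cH[\FP,\sB]$ as well.

We now prove necessity. The problems that are not impossible form a proper class.
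This class contains every proper class, since each problem reduces to any
impossible one. So the top of $\cH$ is completely join-irreducible. Consequently,
every subalgebra is well-connected, and every complete subalgebra has a completely
join-irreducible top.

Finally, let $\cL\subseteq\cH$ be a complete subalgebra. For each problem $R$, let
$\widehat R$ be the intersection of the members of $\cL$ that contain $R$. It
belongs to $\cL$. If $R$ lies in a join of classes, then it lies in a finite
subjoin, so $\widehat R$ is compact in $\cL$. Every $\sC\in\cL$ is the directed
union of the classes $\widehat R$ with $R\in\sC$. Thus $\cL$ is algebraic, and each
of its compact elements has the form $\widehat R$. There are only countably many
verifiable problems, and hence only countably many compact elements.
\end{proof}

\end{document}
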